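# Strange Attractors at Arbitrarily Weak Kicks in a Spectrally Stable Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A damped harmonic oscillator kicked by a sinusoidal potential has a window of kick strengths and timings in which all Jacobian eigenvalues are nonreal and lie inside the unit circle. Chaos in this window has been certified by computer near one parameter point, and its attracting character has only been observed numerically. We prove analytically that chaos occurs for every kick strength and timing in the window. For all but countably many loadings, there is a horseshoe at every sufficiently weak damping. For an open dense set of loadings, a positive-measure set of dampings yields a strange attractor with a Sinai–Ruelle–Bowen measure.

---

Eigenvalues have been the standard test of stability since Lyapunov, and one might expect simple motion when they are stable at every point of phase space. For planar maps this expectation fails [1]. Such maps can have horseshoes [2], because products of non-normal Jacobians can grow although each factor has spectral radius below one [3]. Citro, Petrillo and Sornette [4] recently found this behavior in a damped, sinusoidally kicked oscillator. They certified a horseshoe by interval arithmetic at one parameter point and observed a chaotic attractor in simulations. Certified horseshoes for two further maps followed [5]. A horseshoe need not attract a set of positive area, however, and neither work proves that the chaos is attracting. Reference [4] also leaves open whether the attractor survives across the window of kick timings, and its scan, made at one damping, finds no chaos for weak kicks.

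Here we prove that the same oscillator has strange attractors throughout this window when the damping is suitably weak. Without damping, the model is Zaslavsky's web map [6]. Homoclinic orbits are generic near elliptic fixed points [7], and perturbations of twist maps can create Hénon-like attractors [8], but those results allow the map itself to be modified. Oliveira's proof of positive entropy for the standard map [9] starts from a saddle fixed point, which this oscillator lacks. Strange attractors are known to accompany generic homoclinic tangencies [10,11]. Our task is to produce such a tangency with the sinusoidal kick held fixed and only the damping varied.

*The oscillator and its stable window.* We use the stroboscopic map of Ref. [4],

$$
\binom{X_{n+1}}{P_{n+1}}=\lambda\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}\binom{X_n}{P_n+K\sin(X_n+\varphi)} .\tag{1}
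$$

Here $K>0$ is the kick strength, $\theta\in(0,\pi)$ is the rotation angle between kicks, and $\lambda$ is the damping factor per kick. The loading $\varphi$ is the phase of the trap center relative to the potential. With $y_n=X_n+\varphi$, $A=2\cos\theta$ and $B=K\sin\theta$, Eq. (1) becomes

$$
y_{n+1}=\lambda(Ay_n+B\sin y_n)-\lambda^2y_{n-1}+(1-\lambda A+\lambda^2)\varphi .\tag{2}
$$

Let $F$ be the map $(y_{n-1},y_n)\mapsto(y_n,y_{n+1})$. Its Jacobian has determinant $\lambda^2$ and trace $\lambda(A+B\cos y_n)$. The eigenvalues are therefore nonreal, with modulus $\lambda$, on the whole plane exactly when

$$
|A|+B<2,\qquad\text{that is,}\qquad K/2<\tan(\theta/2)<2/K .\tag{3}
$$

For $\lambda<1$ in this window, all forward orbits are bounded and the unique fixed point is a sink.

*Chaos throughout the window.* By a strange attractor we mean a compact invariant set that attracts a neighborhood and carries an ergodic Sinai–Ruelle–Bowen (SRB) measure with maximal Lyapunov exponent $\lambda_1>0$. A positive-area set of initial conditions then has orbits distributed according to this measure, with the same exponent.

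**Theorem.** *Fix any $K$ and $\theta$ satisfying Eq. (3).*

*(i) For every loading outside a closed countable set, there is $\lambda_0<1$ such that $F$ has a hyperbolic horseshoe for all $\lambda\in(\lambda_0,1]$.*

*(ii) For any $\lambda_0<1$, there is an open dense set of loadings for each of which $F$ has a strange attractor for a set of $\lambda\in(\lambda_0,1)$ of positive Lebesgue measure.*

At $K=1.8$, the value used in Ref. [4], the theorem covers the entire detuning window of about $\pm6^\circ$ around $\theta=\pi/2$. At $\theta=\pi/2$ it covers every $K\in(0,2)$. Each Jacobian of Eq. (1) differs from a contracting rotation by at most $K$, so arbitrarily small non-normality suffices for attracting chaos.

In the variables $b=\lambda^2$ and $\mu=\lambda K$, Ref. [4] shows that chaos at $\theta=\pi/2$ requires $\mu>1-b$, while its scan at $b=0.9$ detects chaos only above $\mu\simeq1.26$. Let $\mu_c(b)$ be the infimum of the values of $\mu$ for which some loading gives a horseshoe. Part (i) gives

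$$
1-b\le\mu_c(b)\longrightarrow0\qquad\text{as } b\to1 .\tag{4}
$$

*Resonances that cannot vanish.* At $\lambda=1$ the fixed point is elliptic, and its rotation angle changes with the loading. When this angle passes through $2\pi p/q$, a chain of $q$ islands is born, provided one normal-form coefficient is nonzero. That coefficient is a long sum of terms of both signs. For $q=\ell+1$ with $\ell$ prime, exactly one term has $\ell$ in its denominator, namely the one coming from the coefficient $1/\ell!$ of the sine. This prevents cancellation at a dense set of resonances, for all admissible $K$ and $\theta$ (Supplemental Material, SM, Secs. S1 and S2).

*Damping pulls the separatrices apart.* After rescaling near such a chain, $F^q$ approximates a short time step of a pendulum under a torque,

$$
\dot\Theta=w,\qquad\dot w=\sin\Theta-\nu ,\tag{5}
$$

where $\nu$ is proportional to $-\ln\lambda$. Since $F$ is entire, its separatrices cannot coincide [12]. Area preservation forces them to cross at $\nu=0$, and the torque draws them apart at nonzero speed. They therefore touch at some positive damping. The argument needs no lower bound on the size of the splitting (Secs. S3 and S4).

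*From a tangency to an attractor.* This first contact might be of high order. Adapting an idea of Takens [13] (see also Ref. [14]), we examine the contacts that follow one more passage near a saddle. Their slopes scale with an irrational power of the parameter, whereas degenerate contact would require a rational power. These contacts are thus quadratic. They yield generic homoclinic tangencies and part (ii) (Secs. S5 and S6).

*Horseshoes for almost every loading.* Part (i) has a separate proof. Ax's transcendence theorem [15] excludes degenerate periodic orbits for all but countably many loadings. Zero entropy would then force a saddle connection, by a theorem of Angenent [16], and this is impossible for an entire map (Sec. S7).

*Discussion.* Attracting chaos under global spectral contraction occurs for every kick strength and timing in the window (3). This settles the weak-damping version of the detuning question of Ref. [4]. Our result has three limitations. The damping is not given explicitly, the attractors that we construct have high period, and the dampings in part (ii) need not fill an interval. In particular, we do not prove that the set observed in Ref. [4] at $b=0.9$ is an attractor.

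---

# Supplemental Material

Throughout, $K$ and $\theta$ are fixed and satisfy Eq. (3). The Supplement contains:

- *properties of the undamped fixed point* (Secs. S1 and S2);
- *the proof of part (ii)* (Secs. S3–S6);
- *the proof of part (i)* (Sec. S7), which uses only Sec. S1 and Lemma 2.

We write $f\asymp g$ when $|f/g|$ is bounded above and below by positive constants.

## S1. THE FIXED POINT AND ITS NORMAL FORM

This section computes the twist of the area-preserving map, $\lambda=1$. The fixed point solves

$$
\varphi=y_*-\frac{B}{2-A}\sin y_* .
$$

Since $B<2-A$, the solution $y_*$ is an increasing analytic function of $\varphi$. Put

$$
c=B\cos y_*,\qquad s=B\sin y_*,\qquad t=A+c=2\cos\alpha,\qquad 0<\alpha<\pi .
$$

The displacement $u_n=y_n-y_*$ obeys

$$
u_{n+1}+u_{n-1}-tu_n=N(u_n),\qquad N(u)=c(\sin u-u)+s(\cos u-1).\tag{S1}
$$

If $t\ne0,-1$, there is no resonance of order at most four. The Birkhoff normal form [18] is then $z\mapsto e^{i(\alpha+\tau|z|^2)}z+O(|z|^4)$.

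To find $\tau$, insert $u_n=\delta\cos n\omega+\delta^2(U_0+U_2\cos2n\omega)+O(\delta^3)$ into Eq. (S1). Order $\delta^2$ gives

$$
(2-t)U_0=(t^2-t-2)U_2=-s/4 .
$$

The first harmonic at order $\delta^3$ gives $2\cos\omega-t=-\delta^2[s(U_0+U_2/2)+c/8]$ to leading order. Hence $\tau$ is a nonzero multiple of

$$
(B^2-c^2)(2t+1)-c(2-t)(1+t).\tag{S2}
$$

With $t=A+c$, this is a cubic in $c$ with leading term $-c^3$.

Call a loading *regular* if $s\ne0$, $t\ne0,-1$ and $\tau\ne0$. Only finitely many loadings per period are not regular. At a regular loading, $d\alpha/d\varphi\ne0$.

Suppose that $\alpha(\varphi_0)=2\pi p/q$ in lowest terms, with $q\ge6$ and $\varphi_0$ regular. The resonant normal form [18,19] provides local analytic coordinates, depending analytically on $\varphi$ near $\varphi_0$, in which

$$
F(z)=e^{i\omega(\varphi,|z|^2)}z+\beta(\varphi)\bar z^{\,q-1}+O(|z|^q).\tag{S3}
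$$

Here $\omega(\varphi,J)=\alpha(\varphi)+\tau(\varphi)J+\cdots$ is a real polynomial in $J$.

## S2. NONVANISHING OF THE RESONANT COEFFICIENT

We now show that $\beta\neq0$ at a dense set of resonances. The device of isolating a prime that divides only the last factorial is familiar from Schur's work on truncated exponential series.

**Lemma 1.** *Every open interval of loadings contains a regular $\varphi_0$ with $\alpha(\varphi_0)=2\pi p/q$ in lowest terms, $q\ge6$ and $\beta(\varphi_0)\ne0$.*

*Proof.* Let $q=\ell+1$, with $\ell$ a large prime. Suppose that $\beta=0$ at a resonance of order $q$, and put $\zeta=e^{i\alpha}$.

Complexify Eq. (S3), treating $z$ and $\bar z$ as independent. Up to $O(z^q)$, the curve $\bar z=0$ is invariant and $F$ acts on it by $z\mapsto\zeta z$. After a rescaling of $z$, the displacement along this curve is a series $Y(z)=z+Y_2z^2+\cdots$ satisfying

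$$
Y(\zeta z)+Y(\zeta^{-1}z)-tY(z)=N(Y(z))+O(z^q).
$$

Writing $[\,\cdot\,]_k$ for the coefficient of $z^k$, we obtain

$$
D_kY_k=[N(Y)]_k\quad(2\le k\le\ell),\qquad D_k=\zeta^{-k}(\zeta^{k+1}-1)(\zeta^{k-1}-1).\tag{S4}
$$

The right side involves only $Y_j$ with $j<k$. Moreover $D_\ell=0$.

A large prime $\ell$ is not invertible in the ring $\mathbb Z[A,B]$. Indeed, the Nullstellensatz gives a homomorphism $\mathbb Q[A,B]\to\overline{\mathbb Q}$. For some integer $n_0\geq1$, the images of $n_0A$ and $n_0B$ are algebraic integers. Then $1/\ell\in\mathbb Z[A,B]$ implies $\ell\mid n_0$.

Chevalley's extension theorem therefore gives a valuation ring $\mathcal O$ of $\mathbb C$ that contains $\mathbb Z[A,B]$ and whose maximal ideal $\mathfrak m$ contains $\ell$. We choose $\mathcal O$ independently of $p$. It has three properties that we need.

- It is integrally closed, so it contains $\zeta^{\pm1}$, $c=\zeta+\zeta^{-1}-A$ and $s=\pm\sqrt{B^2-c^2}$.
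- Every integer prime to $\ell$ is a unit.
- Every $1-\zeta^j$ with $q\nmid j$ is a unit, because $\prod_{j=1}^{q-1}(1-\zeta^j)=q$.

In particular, $D_2,\dots,D_{\ell-1}$ are units. The Taylor coefficients of $N$ of degree $j<\ell$ are $\pm c/j!$ or $\pm s/j!$, so they lie in $\mathcal O$. By induction, Eq. (S4) gives $Y_2,\dots,Y_{\ell-1}\in\mathcal O$.

Since $\ell$ is odd, the equation for $k=\ell$ now reads $0\in\pm c/\ell!+\mathcal O$. Hence $c\in\mathfrak m$.

Suppose that $\beta$ also vanishes at a second resonance of order $q$, with values $\zeta'$ and $c'$. Then

$$
c-c'=\zeta^{-1}(\zeta-\zeta')(\zeta-\zeta'^{-1})\in\mathfrak m .
$$

The product is a unit unless $\zeta'=\zeta^{\pm1}$. So $\beta$ vanishes for at most one angle $2\pi p/q\in(0,\pi)$.

Finally, any interval of loadings contains a regular subinterval, on which $\alpha$ sweeps out an interval of angles. The number of reduced fractions $p/q$ in a given interval tends to infinity with $q$. For large $\ell$ there are at least two, and one of them has $\beta\ne0$. ∎

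## S3. REDUCTION TO A PENDULUM WITH TORQUE

We now restore the damping near a resonance given by Lemma 1. Write $\beta$ and $\tau$ for their values at $\varphi_0$. For small $\epsilon>0$, set

$$
\omega(\varphi,\epsilon^2)=2\pi p/q,\qquad \ln\lambda=-\nu|\beta|\epsilon^{q-2},\qquad|\nu|\le\nu_0,\tag{S5}
$$

where $\nu_0$ is a small constant. The first equation determines $\varphi=\varphi_0+O(\epsilon^2)$, independently of $\nu$. Thus varying $\nu$ changes only the damping. Negative $\nu$ is allowed as an auxiliary device.

For $\lambda$ near $1$, we follow the coordinates of Eq. (S3) by an affine change that is analytic in the parameters and is the identity at $\lambda=1$. We choose it to put the fixed point at $0$ with linear part $z\mapsto\lambda e^{i\alpha_\lambda}z$. Equation (S3) then acquires the additional terms

$$
(\lambda e^{i\alpha_\lambda}-e^{i\alpha})z+O(|1-\lambda|\,|z|^2).
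$$

Write $z=re^{i\psi}$ with $r=\epsilon[1+O(\epsilon)]$, and use primes for the image. Taking the logarithm of $F(z)/z$ gives, for a constant $\psi_0$,

$$
\begin{aligned}
\ln r'-\ln r&=|\beta|\epsilon^{q-2}[\cos(q\psi-\psi_0)-\nu]+O(\epsilon^{q-1}),\\
\psi'-\psi&=\omega(\varphi,r^2)+O(\epsilon^{q-2}).
\end{aligned}
$$

Introduce $\Theta\in\mathbb R/2\pi q\mathbb Z$ and $w$ by

$$
\Theta=\operatorname{sgn}(\tau)\,q\psi+\text{const},\qquad r=\epsilon\exp\!\Big(\sqrt{|\beta|/(2q|\tau|)}\;\epsilon^{q/2-2}\,w\Big),
$$

with the constant chosen so that $\cos(q\psi-\psi_0)=\sin\Theta$. Put $h=q\sqrt{2q|\tau\beta|}\,\epsilon^{q/2}$. Since $q\ge6$,

$$
\Theta'=\Theta\pm2\pi p+\frac hq[w+O(\epsilon)],\qquad w'=w+\frac hq[\sin\Theta-\nu+O(\epsilon)].\tag{S6}
$$

The iterate $g=F^q$ therefore has the form

$$
g=\mathrm{id}+hV_\epsilon,\qquad V_\epsilon=(w,\ \sin\Theta-\nu)+O(\epsilon).\tag{S7}
$$

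All remainders are holomorphic in $(\Theta,w,\nu)$. The bounds hold on a fixed complex neighborhood of the real set $|w|\le3$, $|\nu|\le\nu_0$, so they also hold for derivatives.

By the implicit function theorem, $g$ has saddle fixed points $Q_j$, $j\in\mathbb Z/q\mathbb Z$, near $(2\pi j+\arcsin\nu,\,0)$. Their multipliers satisfy

$$
0<\Lambda_s<1<\Lambda_u,\qquad \ln\Lambda_u\asymp h,\qquad\Lambda_u\Lambda_s=\lambda^{2q}.\tag{S8}
$$

We call the separatrix branches that lie in $w>0$ near a saddle its *upper* branches. By Eq. (S6), the $Q_j$ form a single orbit of $F$. Some power $G$ of $F$ sends each $Q_j$ to $Q_{j+1}$ and upper branches to upper branches.

## S4. SPLITTING OF THE SEPARATRICES

This section locates a tangency at positive damping. We first recall Ushiki's theorem [12], with a short proof.

**Lemma 2.** *For any $\lambda>0$, let $Q,Q'$ be saddle fixed points of an iterate of $F$. Then $W^u(Q)\cap W^s(Q')$ is at most countable.*

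*Proof.* Otherwise two compact analytic subarcs meet infinitely often, so the manifolds share an arc. The map $F$ is a holomorphic automorphism of $\mathbb C^2$, and each complexified manifold is an injectively immersed copy of $\mathbb C$.

The germs of smooth complex curves along the two manifolds then form one connected Riemann surface, which is Hausdorff by the identity theorem. This surface contains the copy $W^u(Q)$ of $\mathbb C$ as a proper open subset, since it also contains the germ of $W^s(Q')$ at $Q'$. By uniformization it is the Riemann sphere. But the sphere admits no nonconstant holomorphic map to $\mathbb C^2$. ∎

*Convergence to the pendulum.* As $\epsilon\to0$, compact pieces of the separatrices of $g$ converge to those of Eq. (5), together with their derivatives in position and in $\nu$. This is standard for near-identity maps [20], and the argument is as follows.

In eigencoordinates at $Q_j$, the multipliers are close to $1\pm h$ on the scale $h$, and the nonlinear terms are $h$ times a function vanishing to second order. On a small complex bidisk independent of $\epsilon$, the graph transform thus contracts holomorphic 1-Lipschitz graphs through the saddle by a factor at most $1-h/2$. The local unstable manifold is therefore a graph of fixed size, holomorphic also in $\nu$.

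These graphs form a normal family. Any limit is invariant under the field (5), so it is the unstable manifold of that field. The same argument applies to $g^{-1}$. Finally, $g^{\lfloor T/h\rfloor}$ converges to the time-$T$ flow, which extends the convergence to compact pieces.

*The splitting function.* It follows that the upper branch leaving $Q_0$ and the upper branch arriving at $Q_1$ first cross $I=[\pi/2,3\pi/2]$ as graphs $w_u(\Theta,\nu)$ and $w_s(\Theta,\nu)$. The limiting flow conserves $w^2/2+\cos\Theta+\nu\Theta$. In the limit, therefore,

$$
w_u^2-w_s^2=-4\pi\nu,\qquad w_u|_{\nu=0}=2\sin(\Theta/2).
$$

For small $\nu_0$ and then small $\epsilon$, we have $\partial_\nu(w_u-w_s)<0$, and the difference changes sign on $[-\nu_0,\nu_0]$. Hence

$$
w_u-w_s=U(\Theta,\nu)\,[k(\Theta)-\nu],\qquad U>0,\tag{S9}
$$

where $U$ and $k$ are analytic and depend continuously on $\epsilon>0$.

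**Lemma 3.** *The function $k$ is not constant. Its maximum $\nu_*$ is positive and is attained in the interior of $I$.*

*Proof.* A constant $k$ would contradict Lemma 2.

At $\nu=k(\Theta)$ the two graphs have a common point. Its iterates under $g^{\pm1}$ remain common points while they stay over $I$, and each step changes $\Theta$ by an amount between $h$ and $3h$. Every value of $k$ is therefore attained within $3h$ of $\pi$.

Suppose that $\nu_*\le0$, and take $\nu=0$. Then $w_u\le w_s$, with equality only at isolated points. Let $\Gamma$ be the path that follows $W^u(Q_0)$ from $Q_0$ to $\Theta=\pi$, crosses vertically to $W^s(Q_1)$, and follows it to $Q_1$. The cycle $g\Gamma-\Gamma$ bounds the region between the two graphs, from the vertical segment to its image. This region has nonzero area.

On the other hand, let $\vartheta$ be a primitive of the area form in the original plane. Since $\lambda=1$, we have $F^*\vartheta-\vartheta=dS$ for some function $S$. With $S_q=\sum_{j=0}^{q-1}S\circ F^j$,

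$$
\int_{g\Gamma}\vartheta-\int_\Gamma\vartheta=S_q(Q_1)-S_q(Q_0)=0,
$$

because $Q_0$ and $Q_1$ lie on the same periodic orbit. This contradicts Stokes' theorem. ∎

*Choice of $\epsilon$.* At $\nu=\nu_*$, Eqs. (S5) and (S8) give

$$
\kappa:=-\frac{\ln\Lambda_s}{\ln\Lambda_u}=1+\frac{2q|\ln\lambda|}{\ln\Lambda_u}=1+O(\epsilon^{q/2-2}).
$$

This function of $\epsilon$ is continuous, exceeds $1$, and tends to $1$. There are thus arbitrarily small $\epsilon$ for which

$$
\kappa\in(1,3/2)\ \text{ is irrational}.\tag{S10}
$$

We fix such an $\epsilon$, and hence the loading, for Sec. S5.

## S5. A QUADRATIC HOMOCLINIC TANGENCY

Put $\eta=\nu_*-\nu$. By Eq. (S9) and Lemma 3, at $\eta=0$ the manifold $W^u(Q_0)$ touches $W^s(Q_1)$ from below. The contact has some finite even order $2M$ and unfolds with nonzero speed. We now obtain a quadratic tangency from it. The use of slopes to lower the order of contact is due to Takens [13].

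**Lemma 4.** *Let $\Phi(v,\eta)$ be analytic near $(v_0,0)$, with $\Phi(v_0,0)=0$ and $\Phi(\cdot,0)\not\equiv0$. Let $(v_n,\eta_n)\to(v_0,0)$ with $\eta_n>0$. Suppose that, at these points, $\Phi\ne0$ and $\Phi_v/\Phi$ is bounded. Then, along a subsequence, $\Phi(v_n,\eta_n)\asymp\eta_n^{\,r}$ for a rational $r$.*

*Proof.* By Weierstrass preparation, $\Phi$ is a nonvanishing factor times $\prod_i[v-\sigma_i(\eta)]$, where the $\sigma_i$ are Puiseux series. Each difference $\sigma_i-\sigma_j$ is either identically zero or comparable to a rational power of $\eta$.

Pass to a subsequence on which $\sigma_1(\eta_n)$ is the root nearest to $v_n$, at distance $d_n\to0$, and each ratio $|\sigma_i-\sigma_1|/d_n$ converges in $[0,\infty]$. If all the limits were $0$ or $\infty$, we would have

$$
\frac{\Phi_v}{\Phi}=\frac{j+o(1)}{v_n-\sigma_1}\qquad\text{for some integer } j\ge1,
$$

which is unbounded. So $d_n\asymp\sigma_i-\sigma_1$ for some $i$, and $d_n$ is comparable to a rational power of $\eta_n$. The same then holds for every factor, because $|v_n-\sigma_i|\asymp\max(d_n,|\sigma_i-\sigma_1|)$. ∎

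*Coordinates at the saddle.* Near $Q_1$, straighten the separatrices and linearize $g$ along them. This gives

$$
g(x,v)=\big(\Lambda_ux[1+va_1(x,v)],\ \Lambda_sv[1+xa_2(x,v)]\big).
$$

Next, multiply $x$ and $v$ respectively by the convergent products

$$
\prod_{j\ge0}[1+\Lambda_s^jv\,a_1(0,\Lambda_s^jv)],\qquad\prod_{j\ge1}[1+\Lambda_u^{-j}x\,a_2(\Lambda_u^{-j}x,0)]^{-1}.
$$

In the new coordinates, both brackets in the formula for $g$ equal $1$ on both axes. Thus

$$
g(x,v)=\big(\Lambda_ux[1+O(xv)],\ \Lambda_sv[1+O(xv)]\big).\tag{S11}
$$

The coordinates are analytic in $\eta$. We orient them so that the positive half-axes are the upper branches. As for the pendulum, the side above the incoming upper branch is then $x>0$.

*Two tangent arcs.* Iterating the tangency forward gives an arc $x=f(v,\eta)$ of $W^u(Q_0)$ near a point $(0,v_0)$, with $v_0>0$ small. By Eq. (S9), for some $c_0>0$,

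$$
f(v,0)=-c_0(v-v_0)^{2M}+\cdots,\qquad f_\eta(v_0,0)>0 .\tag{S12}
$$

Applying $G$ and iterating backward gives an arc $v=\tilde f(x,\eta)$ of $W^s(Q_2)$ near a point $(x_0,0)$, with $x_0>0$ small. It satisfies $\tilde f_\eta(x_0,0)\ne0$. Its zero set is $\eta=Z(x)^{2M}$, where $Z$ is analytic with a simple zero at $x_0$. Solving for $\eta$, we can write the arc as

$$
\eta=Z(x)^{2M}+v\,\widetilde U(x,v),\qquad\widetilde U(x_0,0)\ne0 .\tag{S13}
$$

*Passage near the saddle.* For large $n$, put $\xi=\Lambda_u(0)^{-n}$ and $\eta_0=x_0/f_\eta(v_0,0)$. Let $\eta$ range over the complex disk $|\eta-\eta_0\xi|<\eta_0\xi/2$. Constants below do not depend on $n$. Since $n\xi\to0$, on this disk

$$
\Lambda_u^{-n}=\xi[1+o(1)],\qquad\Lambda_s^n=\xi^\kappa[1+o(1)].
$$

Take $(X,v)$ in a fixed small complex neighborhood of $(x_0,v_0)$. Along the orbit of $(\Lambda_u^{-n}X,v)$, the product of the two coordinates starts at $O(\xi)$ and decreases geometrically, because $|\Lambda_u\Lambda_s|<1$. Equation (S11) therefore gives

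$$
g^n(\Lambda_u^{-n}X,v)=\big(X+O(\xi),\ \Lambda_s^n[v+O(\xi)]\big),\tag{S14}
$$

with holomorphic remainders.

For $|v|\le\delta\xi$, with $\delta$ a small constant, one branch of Eq. (S13) is $Z(x)=[\eta-v\widetilde U(x,v)]^{1/(2M)}$. The $x$-derivative of the right side is $O(\xi^{1/(2M)})$. This equation thus has a holomorphic solution $x=\chi(v,\eta)$, real for real arguments, with

$$
\chi-x_0=O(\xi^{1/(2M)}),\qquad\chi_v\asymp\xi^{1/(2M)-1},\qquad\chi_{vv}=O(\xi^{1/(2M)-2}).
$$

The second estimate follows by implicit differentiation. The third follows by Cauchy's inequality on a smaller disk.

We have $\Lambda_s^n=o(\xi)$, so Eq. (S14) allows us to pull this branch back by $g^n$. The result is an arc $x=L_n(v,\eta)$ of $W^s(Q_2)$, defined on a fixed complex neighborhood of $v_0$:

$$
L_n(v,\eta)=\Lambda_u^{-n}\chi(\Lambda_s^nv,\eta)+O(\xi^2).
$$

By Eq. (S10), $\kappa>1$ and $\kappa+1/(2M)<2$. Cauchy's inequalities on slightly smaller domains now give

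$$
L_n=\xi[x_0+o(1)],\quad\partial_\eta L_n=o(1),\quad\partial_vL_n\asymp\xi^{\kappa+1/(2M)},\quad\partial_v^2L_n=o(\partial_vL_n).\tag{S15}
$$

*The secondary tangencies are quadratic.* For real $\eta$, Eqs. (S12) and (S15) show that the maximum of $f-L_n$ over a fixed small interval around $v_0$ equals

$$
f_\eta(v_0,0)\,\eta-x_0\xi+o(\xi).
$$

This maximum vanishes at some $\eta_n=\eta_0\xi[1+o(1)]$, where it is attained at a point $v_n\to v_0$. There $W^u(Q_0)$ is tangent to $W^s(Q_2)$. The speed of unfolding, $\partial_\eta(f-L_n)$, tends to $f_\eta(v_0,0)>0$.

Suppose that infinitely many of these tangencies are not quadratic. At those points $f_v=\partial_vL_n$ and $f_{vv}=\partial_v^2L_n$. By Eq. (S15), the function $\Phi=f_v$ then satisfies

$$
\Phi\asymp\eta_n^{\,\kappa+1/(2M)},\qquad\Phi_v/\Phi\to0 .
$$

The exponent is irrational, which contradicts Lemma 4. The tangency is therefore quadratic for all large $n$.

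*Closing the cycle.* For large $n$, the equation $k(\Theta)=\nu_*-\eta_n$ has simple roots near the maximum of $k$. By Eq. (S9), $W^u(Q_0)$ crosses $W^s(Q_1)$ transversally at $\eta_n$. Applying powers of $G$ gives transverse crossings from each $Q_j$ to $Q_{j+1}$.

By the inclination lemma [21], $W^u(Q_2)$ then crosses $W^s(Q_0)$ transversally. Consequently, arcs of $W^s(Q_0)$ accumulate on the arc $x=L_n$ of $W^s(Q_2)$. The graph transform converges uniformly on complex neighborhoods, so this convergence includes derivatives in $v$ and $\eta$.

A quadratic tangency with nonzero speed persists under $C^2$-small changes of the two families of arcs. Hence, at values of $\eta>0$ arbitrarily close to $0$, the saddle $Q_0$ has a quadratic homoclinic tangency that unfolds with nonzero speed.

## S6. STRANGE ATTRACTORS

We use the following theorem of Wang and Young (Ref. [11], Theorems 3 and 9 of the arXiv version), which builds on Mora and Viana [10].

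> Let a smooth one-parameter family of surface diffeomorphisms unfold, with nonzero speed, a quadratic homoclinic tangency of a saddle fixed point with $0<\Lambda_s<1<\Lambda_u$ and $\Lambda_s\Lambda_u<1$. Suppose that the multipliers satisfy the nonresonance hypotheses of Sternberg's linearization theorem. Then every neighborhood of the tangency parameter contains a positive-measure set of parameters for which an iterate has an attractor carrying an SRB measure.

The nonresonance hypotheses define an open set of multipliers, and they hold when $\ln\Lambda_s/\ln\Lambda_u$ is irrational. By Eq. (S10), they hold for all small $\eta$. The theorem therefore applies to $g$ at the tangencies of Sec. S5.

Averaging over iterates and taking an ergodic component gives an ergodic SRB measure for $F$. Its exponents satisfy $\lambda_1>0$ and $\lambda_2=2\ln\lambda-\lambda_1<0$. The stable manifolds of its typical points fill a set of positive area [22], and orbits on them have the same statistics and forward exponents.

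Now fix $\lambda_0<1$. Let $\mathcal U$ be the set of loadings for which some iterate of $F$ has such a tangency, unfolded by $\lambda$, at some $\lambda\in(\lambda_0,1)$.

The set $\mathcal U$ is open by the implicit function theorem. It is also dense. Indeed, Lemma 1 provides a resonance $\varphi_0$ in any interval, and Eq. (S5) gives $\varphi\to\varphi_0$ and $\lambda\to1$ as $\epsilon\to0$. Lemma 3 ensures that $\lambda<1$ at the tangency. This proves part (ii). ∎

## S7. HORSESHOES FOR ALL BUT COUNTABLY MANY LOADINGS

We return to $\lambda=1$. A point of period $q$ is *degenerate* if $\operatorname{tr}DF^q=2$ there. We use Ax's theorem [15] in the following form. If holomorphic germs $f_1,\dots,f_r$ of one variable, with $r\geq1$, are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(f_j,e^{if_j})$ has transcendence degree at least $r+1$ over $\mathbb C$.

**Lemma 5.** *If $q\theta\notin2\pi\mathbb Z$, only countably many loadings have a degenerate point of period $q$.*

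*Proof.* Consider the analytic set of all $(y_0,\dots,y_{q-1},\varphi)\in\mathbb C^{q+1}$ satisfying

$$
y_{n+1}+y_{n-1}-Ay_n=B\sin y_n+(2-A)\varphi\quad(n\bmod q),\qquad\mathcal D(y):=\operatorname{tr}DF^q-2=0 .
$$

The function $\mathcal D$ is a polynomial of degree one in each $\cos y_n$, with top term $B^q\prod_n\cos y_n$. It suffices to show that the set is discrete.

Suppose instead that it contains a nonconstant holomorphic arc. The $y_n$ are not all constant on the arc, since they determine $\varphi$. We can write

$$
y_n=y_n^0+\sum_{j=1}^rk_{nj}f_j,\qquad k_{nj}\in\mathbb Z,
$$

where the $f_j$ form a rational basis, modulo constants, for the span of the $y_n$. Let $E=\mathbb C(e^{if_1},\dots,e^{if_r})$, a field containing every $\sin y_n$.

The linear operator on the left side of the recurrence has eigenvalues $2\cos(2\pi j/q)-2\cos\theta\neq0$. Inverting it gives $y_n-\varphi\in E$ for every $n$. Thus $\mathbb C(f_j,e^{if_j})\subset E(\varphi)$.

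Ax's theorem now implies that the $e^{if_j}$ are algebraically independent and that $\varphi\notin E$. The second conclusion shows that no $y_n$ is constant, so every row $(k_{nj})_j$ is nonzero. The first shows that $\mathcal D$ vanishes identically when the $f_j$ are treated as independent variables.

Choose real $b_j$ with $\sum_jk_{nj}b_j\ne0$ for all $n$, put $f_j=iRb_j$, and let $R\to\infty$. Every $|\cos y_n|$ diverges, so $\mathcal D/\prod_n\cos y_n\to B^q\ne0$. This is a contradiction. ∎

*Proof of part (i).* Take a regular loading outside the exceptional sets of Lemma 5 for all admissible $q$. Only countably many loadings are excluded.

Since $\tau\ne0$, Moser's twist theorem [18] gives two smooth invariant circles around the fixed point with different rotation numbers. They are graphs in the polar coordinates of the normal form, and $F$ is a monotone twist map between them. A change of coordinates that preserves verticals and multiplies area by a constant makes this region a standard annulus.

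Angenent's theorem [16] states that an area-preserving monotone twist diffeomorphism of the annulus with zero topological entropy has an essential invariant circle for every rotation number strictly between those of the boundaries.

Suppose that the entropy is zero. Choose such a circle with rotation number $p/q$, where $q$ is prime and $q\theta\notin2\pi\mathbb Z$. By Birkhoff's theorem, the circle is a Lipschitz graph. Its periodic points are nondegenerate, so there are finitely many. An arc between consecutive periodic points is invariant under $F^q$, and its orbits run from one endpoint to the other.

At either endpoint, the limiting secant directions of the arc form a $DF^q$-invariant compact set of rays in a cone of opening less than $\pi$. The matrix $DF^q$ preserves the convex hull of these rays, so it has a positive eigenvalue. Its determinant is $1$ and its trace is not $2$. Both endpoints are therefore saddles, and the arc contradicts Lemma 2.

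The entropy is thus positive. By Katok's theorem [17], a smooth surface diffeomorphism with positive entropy on a compact invariant set has a hyperbolic horseshoe. Such a horseshoe persists under small changes of $\lambda$ and $\varphi$. Persistence in $\lambda$ gives $\lambda_0$. Persistence in $\varphi$ shows that the countable set of loadings with no horseshoe at $\lambda=1$ is closed. ∎
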